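# Consistent Warped-Space Reductions of Type IIB Supergravity to $D=4$ Half-Maximal Gauged Supergravities with Vector Multiplets

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We classify the consistent Kaluza-Klein reductions of type IIB supergravity, defined by generalised $G$-structures, to four-dimensional $N=4$ gauged supergravities with a fully supersymmetric AdS$_4$ vacuum. The warped embeddings of the pure $SO(4)$-gauged theory are known to be labelled by a pair of harmonic functions on a Riemann surface. We show that vector multiplets can be retained if and only if this pair belongs to one of four explicit polynomial families. These give one, two, three and four vector multiplets, with gauge groups $SO(4)\times U(1)$, $SO(4)\times U(1)^2$, $ISO(3)\times SO(3)$ and $ISO(3)\times SO(3)\times U(1)$. Five or six are impossible. No vector multiplet can be kept around a vacuum with localised five-branes, or around the Janus and S-fold vacua. The proof uses a rigidity property of pairs of harmonic functions, which also gives the general solution of the known condition for keeping one vector multiplet in $D=6$.

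## 1 Introduction

A half-maximal gauged supergravity can have many higher-dimensional origins. Cvetič, Lü and Pope [1] showed this for the pure theories in $D=7$, 6, 5 and 4, by reducing or dualising sphere reductions along Hopf fibres. In $D=4$ they obtained a warped embedding of the $SO(4)$-gauged $N=4$ theory in type IIB supergravity, on a space made of two 2-spheres, an interval and a circle.

The pure theories are now well understood. Gauntlett and Varela conjectured that every supersymmetric AdS vacuum admits a consistent reduction to the supergravity multiplet [2], and this was proved in [3,4]. Explicit Ansätze covering infinite families of vacua are known in $D=7$ [5], $D=6$ [6] and $D=5$ [2]. In $D=4$ the type IIB vacua are those of D'Hoker, Estes and Gutperle [7]. They are warped products AdS$_4\times S^2\times S^2\times\Sigma$, specified by two harmonic functions $h_1,h_2$ on a Riemann surface $\Sigma$. Following an example in [8], Rovere and Sterckx classified the type IIB embeddings of the pure theory, and found one around each of these vacua [9]. Sterckx extended this to the de Sitter gauging [10].

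Less is known about keeping matter multiplets. Malek, Samtleben and Vall Camell settled the problem in $D=7$, and reduced it in $D=6$ to differential conditions on the vacuum [11]. The case $D=5$ was studied in [12]. In $D=4$ there is a general bound of six vector multiplets [3], and the candidate theories have been classified algebraically [13]. To our knowledge it has not been determined which of them occur around the vacua of [7], or for which $h_1$ and $h_2$.

In this paper we answer both questions. A reduction with $n\ge1$ vector multiplets exists if and only if there are local conformal coordinates $(x,y)$ on $\Sigma$ in which, possibly after exchanging the two spheres,

$$
\begin{aligned}
n=1:&\quad h_1=k_1(x^2-y^2)+\ell_1,\qquad h_2=k_2\,xy+\ell_2,\\
n=2:&\quad h_1=\ell_1,\qquad h_2=\ell_2,\\
n=3:&\quad h_1=x,\qquad h_2=P(y)-\tfrac12x^2P''(y),\qquad \deg P=2\text{ or }3,\\
n=4:&\quad\text{as for }n=3,\text{ with }\deg P=2 .
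\end{aligned}\tag{1.1}
$$

Here $k_1,k_2$ are real constants, $\ell_1,\ell_2$ are real affine functions of $(x,y)$, and $P$ is a real polynomial. There are no reductions with $n>4$. As in [9–13], a reduction means one defined by a generalised $G$-structure with constant singlet intrinsic torsion, and our non-existence statements refer to this class.

Two ideas are taken from earlier work. Organising the extra multiplets by their R-symmetry representations is the strategy of [11], and our list of representations parallels the one found there in $D=6$. Reducing the consistency conditions of the pure theory to the closure of equivariant forms is the method of [9].

In section 2 we state the consistency conditions and derive some lemmata. In section 3 we recover the embeddings of the pure theory, in a form suited to adding matter. Sections 4 and 5 treat multiplets that are singlets and triplets of the R-symmetry, and together they prove (1.1). In section 6 we give the metric Ansatz and apply the classification to known vacua. The rigidity property needed in section 4 is proved in an appendix.

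## 2 Generalised vectors on $S^2\times S^2\times\Sigma$

### 2.1 The consistency conditions

In the $E_{7(7)}$ generalised geometry of type IIB [14], a generalised vector is a sum $V=v+\lambda^i+\rho+\sigma^i+\tau$. Its components are a vector, a doublet of 1-forms ($i=1,2$), a 3-form, a doublet of 5-forms and a 1-form density.

We call a set $(B^i,C,\tilde B^i)$ of 2-forms, a 4-form and 6-forms a *shift*. It is a nilpotent element of $\mathfrak e_{7(7)}$, acting by $\delta v=0$ and

$$
\delta\lambda^i=\iota_vB^i,\qquad
\delta\rho=\iota_vC-\epsilon_{ij}B^i\wedge\lambda^j,\qquad
\delta\sigma^i=\iota_v\tilde B^i-C\wedge\lambda^i+B^i\wedge\rho . \tag{2.1}
$$

We take $\epsilon_{12}=\epsilon^{12}=1$. The action on $\tau$ is fixed by the invariance of the symplectic form

$$
\langle V,V'\rangle=\epsilon_{ij}(\lambda^i\wedge\sigma'^j-\lambda'^i\wedge\sigma^j)-\rho\wedge\rho'+(\text{terms pairing }v\text{ with }\tau). \tag{2.2}
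$$

Writing $dV$ for the shift $(d\lambda^i,d\rho,d\sigma^i)$, the generalised Lie derivative is

$$
L_VV'=\mathcal L_vV'-dV\cdot V' . \tag{2.3}
$$

Under $SL(2)_D\times Spin(6,6)$ one has $\mathbf{56}=(\mathbf2,\mathbf{12})+(\mathbf1,\mathbf{32})$. A $Spin(6-n)$ structure is a set of generalised vectors $K_{\alpha M}$, with $\alpha=\pm$ and $M=1,\dots,6+n$. At each point, for some conjugate of this subgroup, they are the tensor products of a basis of the $\mathbf 2$ with $6+n$ vectors in the $\mathbf{12}$. They are normalised by

$$
\langle K_{\alpha M},K_{\beta N}\rangle=\kappa\,\epsilon_{\alpha\beta}\,\eta_{MN},\qquad \eta={\rm diag}(1_6,-1_n),\qquad\epsilon_{+-}=1, \tag{2.4}
$$

where $\kappa$ is a nowhere-vanishing 6-form.

We use the following result of [3,4], which is reviewed in section 2.2 of [9]. Suppose that

$$
L_{K_{\alpha M}}K_{\beta N}=-f_{\alpha MN}{}^PK_{\beta P} \tag{2.5}
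$$

with constant $f_{\alpha MNP}=f_{\alpha[MNP]}$. Then type IIB supergravity reduces consistently to $N=4$ supergravity with $n$ vector multiplets and embedding tensor $f_{\alpha MNP}$ [15]. The gauge fields enter the Ansatz as $A^{\alpha M}K_{\alpha M}$. The generalised metric is the one defined by the twelve vectors $\mathcal V_\alpha{}^\beta\mathcal V_m{}^MK_{\beta M}$, where the $\mathcal V$ are the scalar coset representatives and $m=1,\dots,6$. Thus the $K_{\alpha M}$ specify the full non-linear reduction.

Split $M=(m,\hat m)$ into graviphoton and matter indices. Louis and Triendl [16] showed that an $N=4$ AdS vacuum requires the other part $\xi_{\alpha M}$ of the embedding tensor to vanish, as assumed in (2.5). They also showed that, with the vacuum at the origin, one can arrange

$$
f_{\alpha mn\hat p}=0,\qquad f_{+123}=f_{-456}=1, \tag{2.6}
$$

with no other independent components of $f_{\alpha mnp}$. Here we have fixed a scale and a sign. The sign choice discards the orientation of $\mathbb R^6$, which distinguishes the AdS gauging from the de Sitter one. We restore this distinction at the end of section 3.

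By (2.6) the $K_{\alpha m}$ alone define a reduction to the pure theory. The internal space is therefore locally $S^2\times S^2\times\Sigma$, with $SO(4)$ rotating the spheres [9,10].

### 2.2 Lemmata

Let $\mu_I$ and $\tilde\mu_I$ be unit vectors parameterising the two spheres, whose volume forms are $\Omega_1$ and $\Omega_2$. For 1-forms on either sphere, define $\xi^\sharp$ and $\{\xi,\xi'\}$ by $\iota_{\xi^\sharp}\Omega=\xi$ and $\xi\wedge\xi'=\{\xi,\xi'\}\Omega$. The Killing vectors are $k_I=(d\mu_I)^\sharp$, and

$$
\begin{gathered}
k_I(\mu_J)=-\epsilon_{IJK}\mu_K,\qquad \{d\mu_I,d\mu_J\}=\epsilon_{IJK}\mu_K,\qquad \{d\mu_I,*d\mu_J\}=\delta_{IJ}-\mu_I\mu_J,\\
d{*d\mu_I}=-2\mu_I\Omega_1,\qquad \mu_Jd\mu_I-\mu_Id\mu_J=\epsilon_{IJK}{*d\mu_K}.
\end{gathered}\tag{2.7}
$$

The three $SL(2)$ groups acting on the tangent planes of $\Sigma$ and of the spheres commute with $SO(4,4)$ in $E_{7(7)}$. The standard branching is

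$$
\mathbf{56}=(T^*\Sigma\otimes W_0)\oplus(T^*S^2_1\otimes W_1)\oplus(T^*S^2_2\otimes W_2)\oplus(\mathbf2,\mathbf2,\mathbf2). \tag{2.8}
$$

The $W_r$ are the three 8-dimensional representations, and the last term consists of 3-forms with one leg on each factor. Grading by the number of legs on $\Sigma$ leaves an $SL(4)$, with fundamental representation $F$, and

$$
W_0=\Lambda^0F\oplus\Lambda^2F\oplus\Lambda^4F,\qquad W_1=F\oplus\Lambda^3F,\qquad W_2=F^*\oplus F. \tag{2.9}
$$

Successive summands carry one more power of the area form of $\Sigma$. The summand $\Lambda^0F$ describes vectors tangent to $\Sigma$.

Let $e_A=(e_0,e_i,e_3)$ be a basis of $F$, with dual basis $e^A$. On $\Sigma$, take functions $s\in F$ and $t\in F^*$, a 1-form $u\in\Lambda^2F$, and 2-forms $q\in\Lambda^3F$ and $r\in F$. The corresponding generalised vectors are

$$
\begin{array}{llll}
[u]_0: & \lambda^i=u^{0i}, & \rho=u^{03}\wedge\Omega_2-u^{12}\wedge\Omega_1, & \sigma^i=u^{i3}\wedge\Omega_1\wedge\Omega_2,\\
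[\xi\otimes s]_1: & v=s^0\xi^\sharp, & \lambda^i=s^i\xi, & \rho=s^3\xi\wedge\Omega_2,\\
[\xi\otimes q]_1: & \rho=-q^{012}\wedge\xi, & \sigma^i=q^{0i3}\wedge\xi\wedge\Omega_2, & \tau\propto q^{123},\\
[\xi\otimes t]_2: & v=t_3\xi^\sharp, & \lambda^i=\epsilon^{ij}t_j\xi, & \rho=-t_0\,\xi\wedge\Omega_1,\\
[\xi\otimes r]_2: & \rho=r^0\wedge\xi, & \sigma^i=r^i\wedge\xi\wedge\Omega_1, & \tau\propto r^3 .
\end{array}\tag{2.10}
$$

To verify these identifications, apply (2.1) with $B^i=\beta_1^i\Omega_1+\beta_2^i\Omega_2$ and $C=\gamma\,\Omega_1\wedge\Omega_2$. One finds $\delta s^i=\beta_1^is^0$ and $\delta s^3=\gamma s^0-\epsilon_{ij}\beta_2^is^j$, with the induced action on the other tensors. These shifts, their transposes and the type IIB $\mathfrak{sl}(2)$ generate $\mathfrak{sl}(F)$. Terms involving $\tau$ in the formulae below follow from $\mathfrak{sl}(F)$ covariance.

Wedge products will act on both form indices and $F$ indices, with no additional signs. In particular $\omega\wedge\omega'=\omega'\wedge\omega$ for $F$-valued 1-forms. Dropping a factor $\Omega_1\wedge\Omega_2$, the non-zero pairings (2.2) among the vectors (2.10) are

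$$
\begin{gathered}
\langle[u]_0,[u']_0\rangle=(u\wedge u')^{0123},\qquad
\langle[\xi\otimes s]_1,[\xi'\otimes q]_1\rangle=-\{\xi,\xi'\}(s\wedge q)^{0123},\\
\langle[\xi\otimes t]_2,[\xi'\otimes r]_2\rangle=\{\xi,\xi'\}\,t(r).
\end{gathered}\tag{2.11}
$$

We need two further kinds of shift. First, a $\Lambda^2F$-valued 2-form $X$ on $\Sigma$ defines a shift $(B^i,C,\tilde B^i)$ by the expressions in the first line of (2.10). It acts on $W_0$ and $W_1$ by exterior multiplication in $F$, and on $W_2$ by $t\mapsto r^A=X^{AB}t_B$. This fixes the normalisation of $\tau$ in (2.10). Such a shift is closed, so it is locally a gauge transformation.

Second, let $\xi$ be a 1-form on the first sphere, and let $\nu$ be an $F$-valued 1-form on $\Sigma$ with $\nu^0=0$. Denote by $\xi\wedge\nu$ the shift $B^i=\xi\wedge\nu^i$, $C=\xi\wedge\nu^3\wedge\Omega_2$. From (2.1),

$$
(\xi\wedge\nu)\cdot[\xi'\otimes s]_1=\{\xi,\xi'\}[s\wedge\nu]_0,\qquad
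(\xi\wedge\nu)\cdot[u]_0=-[\xi\otimes\nu\wedge u]_1 . \tag{2.12}
$$

This shift maps $[\xi'\otimes q]_1$ to a $\tau$ component proportional to $\epsilon_{ABCD}\,\nu^A\otimes q^{BCD}$. It maps $[\xi'\otimes t]_2$ to the 3-form $\xi\wedge t(\nu)\wedge\xi'$, and it annihilates $[\xi'\otimes r]_2$.

Finally, let $\iota_0$ denote contraction with $e^0$. For constant $s^0$, differentiating (2.10) gives

$$
d\Big([d\mu_I\otimes s+*d\mu_I\otimes q]_1+\mu_I[u]_0\Big)=d\mu_I\wedge(\iota_0u-ds)+\mu_I\,(du-2\iota_0q). \tag{2.13}
$$

The two terms on the right are shifts of the second and first kinds. Similarly, the forms in $[d\tilde\mu_I\otimes t+*d\tilde\mu_I\otimes r]_2+\tilde\mu_I[u]_0$ are closed if and only if

$$
dt_A=\tfrac12\epsilon_{ABC3}\,u^{BC},\qquad du^{A3}=2r^A,\qquad A=0,1,2, \tag{2.14}
$$

where $\epsilon_{0123}=1$.

## 3 $D=4$ $SO(4)$-gauged $N=4$ supergravity from type IIB

The classification in this section is due to [9,10]. We rederive it because we need a simple description of the whole $(\mathbf2,\mathbf{12})$, including the directions that the pure theory does not use.

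Split the $K_{\alpha m}$ into triplets $K_{\alpha I}$ and $\tilde K_{\alpha I}$. The vector parts of $K_{+I}$ and $\tilde K_{-I}$ are the Killing vectors of the two spheres. Those of $K_{-I}$ and $\tilde K_{+I}$ vanish, by (2.5) and the antisymmetry of the Lie bracket.

Work over a contractible patch of $\Sigma$, in a gauge where the vacuum potentials are $SO(4)$ invariant. For each $K_{\alpha m}$, both $L_K$ and the ordinary Lie derivative along its vector part preserve the generalised metric. Hence so does $dK$. A nilpotent element of a compact algebra is zero, and so

$$
dK_{\alpha m}=0 . \tag{3.1}
$$

Equation (2.5) then says that the $K_{\alpha M}$ are equivariant under ordinary rotations of the spheres.

We next find their algebraic form. The isotropy group $U(1)^2$ of a point acts only on the index $m$ of $K_{\alpha m}$, so it commutes with $SL(2)_D$. Its centraliser has semisimple part $\mathfrak{so}(4,4)\oplus\mathfrak{sl}(2)_\Sigma$. Since $\mathfrak{sl}(2)_D$ has Dynkin index one, it lies in a single factor. It acts non-trivially on $T^*S^2_1\otimes W_1$, so this factor is $\mathfrak{so}(4,4)$. Each $W_r$ then consists of two doublets and four singlets. The $\mathbf{12}$ splits into three pieces of signature $(2,2)$, one for each $r$.

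The vectors $\mu_IK_{\alpha I}$ are neutral under $U(1)^2$, so they lie in $T^*\Sigma\otimes W_0$. They correspond to a non-null element of the $\mathbf{12}$, which is a $2\times2$ matrix of rank two. Their components therefore span both doublets in $W_0$. They have no vector part along $\Sigma$, so these doublets have no $\Lambda^0F$ component.

The null vector spanning $\Lambda^4F$ is thus orthogonal to the doublets, and is a singlet. Its stabiliser is $\mathfrak{sl}(F)\ltimes\Lambda^2F$. By the Levi-Malcev theorem, a gauge transformation $X$ moves $\mathfrak{sl}(2)_D$ into $\mathfrak{sl}(F)$. We then have

$$
F=S\oplus S', \tag{3.2}
$$

where $S$ is a doublet with basis $s_\alpha$, and $S'$ consists of two singlets. The doublets are $S\wedge S'$ in $W_0$; $S$ and $S\wedge\Lambda^2S'$ in $W_1$; and the annihilator of $S'$ together with $S$ in $W_2$.

Equivariance now gives

$$
\begin{aligned}
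K_{\alpha I}&=[d\mu_I\otimes s_\alpha+*d\mu_I\otimes s_\alpha\wedge\pi]_1+\mu_I[s_\alpha\wedge\omega]_0,\\
\tilde K_{\alpha I}&=[d\tilde\mu_I\otimes t_\alpha+*d\tilde\mu_I\otimes\varrho\,s_\alpha]_2+\tilde\mu_I[s_\alpha\wedge\tilde\omega]_0 .
\end{aligned}\tag{3.3}
$$

Here $\omega,\tilde\omega$ are $S'$-valued 1-forms, $\pi$ is a $\Lambda^2S'$-valued 2-form, and $\varrho$ is a 2-form. The $t_\alpha$ annihilate $S'$ and obey $t_\alpha(s_\beta)=N\epsilon_{\alpha\beta}$ for a function $N$.

In writing (3.3) we have used the known vector parts. They require $s^0_\alpha=\delta_\alpha^+$ and $t_{\alpha3}=\delta_\alpha^-$, and they forbid terms $*d\mu_I\otimes s_\alpha$ and $*d\tilde\mu_I\otimes t_\alpha$. We have also removed terms $[d\mu_I\otimes s_\alpha\wedge\pi']_1$ and $[d\tilde\mu_I\otimes\varrho's_\alpha]_2$, by gauge transformations $X$ in $\Lambda^2S'$ and $\Lambda^2S$.

By (2.11), the normalisation (2.4) is equivalent to

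$$
\omega\wedge\omega=\tilde\omega\wedge\tilde\omega=2\pi,\qquad\omega\wedge\tilde\omega=0,\qquad
\kappa=-2(s_+\wedge s_-\wedge\pi)^{0123}=2N\varrho . \tag{3.4}
$$

Any $S'$-valued 1-form can be written as $T\omega$ with $T$ an endomorphism of $T^*\Sigma$, and $T\omega\wedge T\omega=\det T\;\omega\wedge\omega$. Thus $\tilde\omega=T\omega$ with $\det T=1$ and ${\rm tr}\,T=0$. This defines a complex structure on $\Sigma$ for which $\tilde\omega=*\omega$. In conformal coordinates, $*dx=dy$ and $*dy=-dx$.

It remains to impose (3.1). The first term of (2.13) gives

$$
ds_\alpha=\delta^+_\alpha\,\omega-\omega^0s_\alpha . \tag{3.5}
$$

Hence $s_-$ is a function $h_1$ times a constant vector, and

$$
\omega^0=-dh_1/h_1,\qquad\omega=h_1\,d(s_+/h_1). \tag{3.6}
$$

Using $\iota_0\pi=\omega^0\wedge\omega$, the second term of (2.13) is $\mu_I\,s_\alpha\wedge(d\omega+\omega^0\wedge\omega)$. It vanishes by (3.6).

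The vectors $e_3$ and $s_+$ and the plane $S'$ all lie in $\ker t_+$. The first equation in (2.14) therefore makes $dt_+$ proportional to $t_+$, so $t_+$ is a function $h_2$ times a constant covector. Using the type IIB $SL(2,\mathbb R)$ and constant shifts $\beta_1^i,\beta_2^i$, we may take

$$
s_-=h_1e_1,\quad t_+=h_2e^1,\quad s_+=e_0+a\,e_2+c\,e_3,\quad t_-=e^3+b\,e^2-(c+ab+h_1h_2)\,e^0 . \tag{3.7}
$$

The last two expressions follow from $t_\alpha(s_\beta)=N\epsilon_{\alpha\beta}$, with $N=h_1h_2$. The condition $t_-(\omega)=0$ and the first equation in (2.14) now reduce to

$$
dc=-h_2\,dh_1-b\,da,\qquad db=*dh_1,\qquad da=*dh_2 . \tag{3.8}
$$

These are integrable precisely when $h_1$ and $h_2$ are harmonic. We then have

$$
\begin{gathered}
\omega=da\,E-\frac{dh_1}{h_1}E',\qquad E=e_2-b\,e_3,\qquad E'=s_++h_1h_2\,e_3,\\
\varrho=-w\,dx\wedge dy,\qquad w\equiv\partial_xh_1\,\partial_xh_2+\partial_yh_1\,\partial_yh_2 .
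\end{gathered}\tag{3.9}
$$

The second equation in (2.14) reduces to $d{*dc}=2\varrho$, which follows from (3.8).

Conversely, any harmonic functions with $h_1h_2w\neq0$ define by these formulae a splitting (3.2) and a solution of (2.4) and (2.5). The 1-form parts of $K_{-I}$ and $\tilde K_{+I}$ are constant doublets times $d(h_1\mu_I)$ and $d(h_2\tilde\mu_I)$. Up to constant factors, $h_1$ and $h_2$ are therefore the functions of [7,9,10].

The gauging is the AdS one for $h_1h_2w<0$, and the de Sitter one for $h_1h_2w>0$ (see section 3.4 of [10]). The constructions below hold for either sign.

## 4 $D=4$ $SO(4)\times U(1)^n$-gauged $N=4$ supergravity from type IIB

The matter vectors $K_{\alpha\hat m}$ form a real representation of $SO(4)$. At each point they are orthonormal in the six-dimensional complement of the graviphotons in the $\mathbf{12}$. The isotropy weights of this complement are

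$$
(\pm1,0),\qquad(0,\pm1),\qquad(0,0),\qquad(0,0). \tag{4.1}
$$

The only irreducible representations with weights in this list are $(\mathbf1,\mathbf1)$, $(\mathbf3,\mathbf1)$ and $(\mathbf1,\mathbf3)$. Each uses one zero weight. There are thus at most two irreducible pieces, and neither triplet can be repeated.

By the remark below (3.4), the unit vectors of zero weight in the complement are $[s_\alpha\wedge R\omega]_0$, where $R$ is a reflection of $T^*\Sigma$. A reflection obeys

$$
R^2=1,\qquad R\,*=-*R,\qquad\zeta\wedge R\zeta'=\zeta'\wedge R\zeta,\qquad\omega\wedge R\omega=0 \tag{4.2}
$$

for any 1-forms $\zeta,\zeta'$. Two such vectors are orthogonal when $R'=\pm{*R}$.

We shall use one further observation. The antisymmetry of $f_{\alpha MNP}$ gives

$$
L_{K_{\alpha\hat m}}K_{\beta n}=-L_{K_{\alpha n}}K_{\beta\hat m}. \tag{4.3}
$$

Suppose that the right-hand side vanishes for all $\beta,n$, and that $K_{\alpha\hat m}$ has no vector part. Then $dK_{\alpha\hat m}$ is a nilpotent element of the compact stabiliser of the graviphotons, and so it is zero.

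A singlet multiplet is given by

$$
\hat K_\alpha=[s_\alpha\wedge R\omega]_0 , \tag{4.4}
$$

with $R$ depending on the point of $\Sigma$. The observation shows that $d\hat K_\alpha=0$ is necessary. It is also sufficient, since all brackets involving $\hat K_\alpha$ then vanish.

From (3.5), (3.6) and (4.2),

$$
d(s_\alpha\wedge R\omega)=h_1^{-1}s_\alpha\wedge d(h_1R\omega),\qquad
d(h_1R\omega)=h_1\,d(R\,ds_+)-s_+\,d(R\,dh_1). \tag{4.5}
$$

The first expression vanishes for both values of $\alpha$ only if the second vanishes. Its $e_0$ and $e_2$ components give

$$
d(R\,dh_1)=0,\qquad d(R\,da)=0 . \tag{4.6}
$$

The $e_3$ component is then automatic, because (3.8) and (4.2) give

$$
d(R\,dc)=-dh_2\wedge R\,dh_1-*dh_1\wedge R{*dh_2}=0 .
$$

The conditions (4.6) involve the unknown function that specifies the axis of $R$. However, $h_1$ and $a$ are harmonic, and $dh_1\wedge da=w\,dx\wedge dy\neq0$. We prove in the appendix that there are then conformal coordinates in which $R\,dx=dx$ and $R\,dy=-dy$.

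In these coordinates (4.6) reads $\partial_x\partial_yh_1=\partial_x\partial_ya=0$. A harmonic function with this property is a multiple of $x^2-y^2$ plus an affine function. Since $da=*dh_2$, the general solution is

$$
h_1=k_1(x^2-y^2)+\ell_1,\qquad h_2=k_2\,xy+\ell_2 . \tag{4.7}
$$

The gauge group is $SO(4)\times U(1)$.

A second singlet must use the reflection $\pm{*R}$. Its conditions (4.6) are $(\partial_x^2-\partial_y^2)h_1=(\partial_x^2-\partial_y^2)a=0$, which hold if and only if $k_1=k_2=0$. This gives the case $n=2$ of (1.1), with gauge group $SO(4)\times U(1)^2$.

## 5 $D=4$ $ISO(3)\times SO(3)$-gauged $N=4$ supergravity from type IIB

### 5.1 Three vector multiplets

Consider a $(\mathbf3,\mathbf1)$. By (2.11), the most general equivariant orthonormal triplet in the complement of the graviphotons is

$$
\hat K_{\alpha I}=[\xi_I\otimes s_\alpha-*\xi_I\otimes s_\alpha\wedge\pi]_1+\mu_I[s_\alpha\wedge R\omega]_0,\qquad
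\xi_I=\cos\theta\,d\mu_I+\sin\theta\,{*d\mu_I}, \tag{5.1}
$$

where $\theta$ and $R$ depend on $\Sigma$. The $\hat K_{-I}$ have no vector part, and $L_{K_{-m}}$ acts only by rotations of the second sphere. Hence (4.3) requires $d\hat K_{-I}=0$.

The component $\lambda^1$ of $\hat K_{-I}$ is $h_1\xi_I+\mu_IR\,dh_1$. The $\Omega_1$ term in its exterior derivative forces $\sin\theta=0$, and an overall change of sign lets us take $\theta=0$. The remaining terms give $R\,dh_1=dh_1$. We may therefore use the conformal coordinates

$$
x=h_1,\qquad y=b,\qquad R\,dx=dx,\qquad R\,dy=-dy . \tag{5.2}
$$

It is convenient to work with the difference

$$
Z_{\alpha I}\equiv K_{\alpha I}-\hat K_{\alpha I}=2[*d\mu_I\otimes s_\alpha\wedge\pi]_1+\mu_I[s_\alpha\wedge\nu]_0,\qquad
\nu\equiv\omega-R\omega=2\,\partial_ya\;dy\;E . \tag{5.3}
$$

It has no vector part. The 1-form $\nu$ takes values in $S'$, and it obeys

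$$
\nu^0=0,\qquad\nu\wedge\omega=2\pi,\qquad\nu\wedge\nu=\nu\wedge{*\omega}=\nu\wedge{*R\omega}=0 . \tag{5.4}
$$

Substituting in (2.13) and using (3.5), we find

$$
\begin{aligned}
dZ_{\alpha I}&=\delta_\alpha^+\,(d\mu_I\wedge\nu-2\mu_I\pi)+\mu_I\,s_\alpha\wedge\Xi,\\
\Xi&\equiv d\nu-\omega^0\wedge\nu+4\,\omega^0\wedge\omega=2\Big(\partial_x\partial_ya-\frac{\partial_ya}{x}\Big)dx\wedge dy\;E .
\end{aligned}\tag{5.5}
$$

Thus $d\hat K_{-I}=0$ is equivalent to $\Xi=0$. Since $\partial_ya=\partial_xh_2$, this says that $x\,\partial_x^2h_2=\partial_xh_2$, and so $h_2=P(y)+x^2Q(y)$. Laplace's equation gives $Q=-\frac12P''$ and $Q''=0$. Therefore

$$
h_1=x,\qquad h_2=P(y)-\tfrac12x^2P''(y),\qquad P''''=0 . \tag{5.6}
$$

Here $w=-xP''$, so $P$ must have degree 2 or 3. The AdS condition $h_1h_2w<0$ holds in the region $0<x^2<2P/P''$.

We now show that (5.6) is sufficient. When $\Xi=0$ we have $L_{Z_{-I}}=0$, and $L_{Z_{+I}}$ is minus the action of the shift

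$$
\Theta_I=d\mu_I\wedge\nu-2\mu_I\pi . \tag{5.7}
$$

From (2.12), (5.4) and (2.7),

$$
\Theta_I\cdot K_{\beta J}=\epsilon_{IJK}\mu_K[s_\beta\wedge\nu]_0+2\big[(\mu_Jd\mu_I-\mu_Id\mu_J)\otimes s_\beta\wedge\pi\big]_1=\epsilon_{IJK}Z_{\beta K}. \tag{5.8}
$$

The other possible terms contain an exterior product of three vectors in the plane $S'$, so they vanish. For the same reason, and because $\nu\wedge\nu=0$, we have $\Theta_I\cdot Z_{\beta J}=0$. Likewise $\Theta_I\cdot\tilde K_{\beta J}=0$, since $t_\beta$ annihilates $S'$ and $\nu\wedge*\omega=0$.

The complete list of non-zero brackets is therefore

$$
\begin{gathered}
L_{K_{+I}}K_{\beta J}=-\epsilon_{IJK}K_{\beta K},\qquad L_{\tilde K_{-I}}\tilde K_{\beta J}=-\epsilon_{IJK}\tilde K_{\beta K},\\
L_{K_{+I}}Z_{\beta J}=L_{Z_{+I}}K_{\beta J}=-\epsilon_{IJK}Z_{\beta K}.
\end{gathered}\tag{5.9}
$$

This is the algebra of $ISO(3)\times SO(3)$. In the orthonormal basis it takes the form (2.5), with the totally antisymmetric constants

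$$
f_{+IJK}=f_{-\tilde I\tilde J\tilde K}=\epsilon_{IJK},\qquad f_{+I\hat J\hat K}=-\epsilon_{IJK},\qquad f_{+\hat I\hat J\hat K}=-2\epsilon_{IJK}. \tag{5.10}
$$

The reduction is thus consistent.

### 5.2 More than three vector multiplets

A singlet added to the triplet must be orthogonal to $\mu_I\hat K_{\alpha I}$, so its reflection is $\pm{*R}$. The first condition in (4.6) holds because $*R\,dh_1=dy$. The second is $\partial_y^2a=0$, which means $P'''=0$. By (5.4), $\Theta_I$ annihilates this singlet, so there are no further conditions. This gives the case $n=4$ of (1.1), with gauge group $ISO(3)\times SO(3)\times U(1)$.

The conditions (2.4)–(2.6) keep their form when the two spheres are exchanged together with the two values of $\alpha$. This exchanges $h_1$ and $h_2$, so the case $(\mathbf1,\mathbf3)$ needs no separate treatment.

The only remaining possibility is $(\mathbf3,\mathbf1)+(\mathbf1,\mathbf3)$. Introduce the holomorphic functions

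$$
\mathcal A_1=h_1+ib,\qquad\mathcal A_2=h_2+ia . \tag{5.11}
$$

Equation (5.6) says that $\mathcal A_2=P(-i\mathcal A_1)$, up to an imaginary constant. The second triplet would likewise make $\mathcal A_1$ a polynomial of degree 2 or 3 in $\mathcal A_2$. The composition of the two polynomials would then be the identity, although it has degree at least 4. This excludes $n=6$. The case $n=5$ is already excluded by (4.1), and the proof of (1.1) is complete.

## 6 The warped geometries

### 6.1 The metric Ansatz

All the ten-dimensional fields are determined by (3.3), (4.4) and (5.1). We present the metric for configurations in which only the $SO(4)$-invariant scalars are non-zero. These are the dilaton and axion, contained in a unimodular matrix $M_{\alpha\beta}$ with inverse $M^{\alpha\beta}$, and one further scalar $\varphi$ when the triplet is present.

The scalar $\varphi$ replaces $K_{\alpha I}$ by $\cosh\varphi\,K_{\alpha I}+\sinh\varphi\,\hat K_{\alpha I}$, which equals

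$$
[d\mu_I\otimes e^{\varphi}s_\alpha+*d\mu_I\otimes e^{-\varphi}s_\alpha\wedge\pi]_1+\mu_I[s_\alpha\wedge e^{\varphi R}\omega]_0 . \tag{6.1}
$$

The generalised metric then respects the decompositions (2.8) and (2.9). It induces a unimodular metric $H$ on $F$ for which $S\perp S'$. For unit $\xi$, the vectors $[\xi\otimes e^\varphi s_\alpha]_1$, $[\xi\otimes t_\alpha]_2$ and $[\xi\otimes\varrho s_\alpha]_2$ have equal norms. Also, $e^{\varphi R}\omega$ and $*\omega$ are conformal maps from $T\Sigma$ to $S'$.

Writing $\omega=\omega_xdx+\omega_ydy$, these conditions give $ds^2_\Sigma\propto e^\varphi dx^2+e^{-\varphi}dy^2$ and

$$
H^{-1}=\frac{e^\varphi}{|h_1h_2|}M^{\alpha\beta}s_\alpha\otimes s_\beta+\frac1{|w|}\big(\omega_x\otimes\omega_x+e^{-2\varphi}\omega_y\otimes\omega_y\big). \tag{6.2}
$$

Let $f_4^2$ be the Einstein-frame warp factor, and let $f_1,f_2$ be the radii of the spheres. Up to a factor and a shift by the potentials, the generalised metric is the sum of the squared norms of the components in (2.10). This gives the first three of the relations

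$$
H^{00}=f_1^{-3}f_2^{-1},\quad H_{33}=f_1^{-1}f_2^{-3},\quad f_1f_2\,{\rm vol}_\Sigma=e^{-\varphi}|\varrho|,\quad f_4^2f_1f_2=e^\varphi|h_1h_2| . \tag{6.3}
$$

The last follows from $f_4^2\,{\rm vol}_6\propto\kappa$, with the constant absorbed in $ds_4^2$. To evaluate $H_{33}$ we use $h_1h_2\,e_3=E'-s_+$ and $E'=-h_1(\partial_xh_2\,\omega_x+\partial_yh_2\,\omega_y)/w$. The result is

$$
d\hat s_{10}^2=\big(e^{2\varphi}h_1^2h_2^2\Delta_1\Delta_2\big)^{1/4}\Big[ds_4^2+\frac{D\mu_ID\mu_I}{\Delta_1}+\frac{D\tilde\mu_ID\tilde\mu_I}{\Delta_2}+U\big(e^{-\varphi}dx^2+e^{-3\varphi}dy^2\big)\Big], \tag{6.4}
$$

where $D$ is covariantised with the vector part of $A^{\alpha M}K_{\alpha M}$, and

$$
\begin{gathered}
U=\Big|\frac{w}{h_1h_2}\Big|,\qquad
\Delta_1=e^{2\varphi}M^{++}+\frac{e^{\varphi}(\partial_xh_1)^2+e^{-\varphi}(\partial_yh_1)^2}{U\,h_1^2},\\
\Delta_2=M^{--}+\frac{e^{\varphi}(\partial_xh_2)^2+e^{3\varphi}(\partial_yh_2)^2}{U\,h_2^2}.
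\end{gathered}\tag{6.5}
$$

At $\varphi=0$ this agrees, up to normalisations, with the metric of the pure theory in [10]. There are two further checks.

First, take $\varphi=0$, $h_1=x=\cos^2\xi$ and $h_2=1-x$. In the notation of [1], set $M^{++}=X^2$ and $M^{--}=\tilde X^2$. Then $\Delta_1=\Omega/\cos^2\xi$ and $\Delta_2=\tilde\Omega/\sin^2\xi$. Equation (6.4) becomes the Einstein-frame form of the type IIB metric in section 5 of [1], with $2g^2=1$ and $y=z_2$.

Second, take the family (5.6) near $x=0$, at a point where $PP''\neq0$. The terms in the square bracket along $x$ and the first sphere approach $e^{-\varphi}|P''/P|\,(dx^2+x^2D\mu_ID\mu_I)$, and the prefactor is finite. The sphere therefore closes off smoothly for every value of $\varphi$.

At a generic point of the other boundary $h_2=0$, the warp factor vanishes as $|h_2|^{1/4}$. This is the same behaviour as at the ends of the interval in [1].

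### 6.2 Application to known vacua

The background of [1] just described has affine $h_1$ and $h_2$. It therefore admits two singlet vector multiplets and nothing more. These two are the multiplets expected from the $U(1)^2$-invariant sector of the $S^7$ reduction. The non-abelian T-dual background of [17] has one linear and one bilinear harmonic function, and it belongs to the family (4.7).

In every case of (1.1), $\mathcal A_1$ and $\mathcal A_2$ are non-constant polynomials in $x+iy$. Each therefore satisfies a monic polynomial equation whose coefficients are polynomials in the other. These relations persist under analytic continuation, so neither function can diverge while the other stays bounded.

At a localised stack of D5-branes or NS5-branes, exactly one of the two functions has a logarithmic singularity [7]. Hence no vacuum with such a stack admits a reduction with vector multiplets, even over an open subset of $\Sigma$. This covers the duals of the linear and circular quiver theories [18].

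For the Janus solutions [7] and the S-fold [19], $e^z$ and $e^{-z}$ are both affine combinations of $\mathcal A_1$ and $\mathcal A_2$, where $z$ is the coordinate on the strip. If (1.1) held, they would be non-constant polynomials whose product is 1. These vacua therefore admit no vector multiplets either.

## 7 Conclusions

We have determined which half-maximal gauged supergravities in $D=4$ with an $N=4$ AdS vacuum arise from type IIB by a generalised $G$-structure reduction, and we have found all their local embeddings. Table 1 collects the results.

| $n$ | $SO(4)$ representation | Gauge group | Harmonic functions |
|---|---|---|---|
| 0 | none | $SO(4)$ | arbitrary [9] |
| 1 | $\mathbf1$ | $SO(4)\times U(1)$ | (4.7) |
| 2 | $\mathbf1+\mathbf1$ | $SO(4)\times U(1)^2$ | affine |
| 3 | $\mathbf3$ | $ISO(3)\times SO(3)$ | (5.6) |
| 4 | $\mathbf3+\mathbf1$ | $ISO(3)\times SO(3)\times U(1)$ | (5.6) with $P$ quadratic |
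| 5, 6 | no reduction | | |

**Table 1:** The type IIB embeddings with $n$ vector multiplets. Here $\mathbf3$ stands for $(\mathbf3,\mathbf1)$ or $(\mathbf1,\mathbf3)$, and in each case $h_1h_2w<0$.

Keeping any matter multiplet reduces two arbitrary harmonic functions to finitely many parameters. Around the five-brane, Janus and S-fold vacua, the pure theory is the largest half-maximal reduction that retains all the supersymmetries of the vacuum. In regions where $h_1h_2w>0$, the same formulae give matter-coupled extensions of the de Sitter embeddings of [10].

We have not written out the ten-dimensional form fields, or the dependence of the metric on the scalars that are charged under $SO(4)$. They are fixed by the generalised vectors given above. We have also not identified field theories dual to the new families.

## A Reflections and pairs of harmonic functions

Let $\mathbf u=(u^1,u^2)$ be two harmonic functions on a Riemann surface, with $du^1\wedge du^2\neq0$. Let $R$ be a smooth field of reflections such that $d(R\,d\mathbf u)=0$. We show that there are local conformal coordinates in which $R\,dx=dx$ and $R\,dy=-dy$.

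Choose a coframe with $R\varepsilon^1=\varepsilon^1$, $R\varepsilon^2=-\varepsilon^2$ and $*\varepsilon^1=\varepsilon^2$. Scale it so that $\varepsilon^1\wedge\varepsilon^2=\pm du^1\wedge du^2$. Write $d\mathbf u=\mathbf p\,\varepsilon^1+\mathbf q\,\varepsilon^2$. Since $\det(\mathbf p,\mathbf q)=\pm1$, there are 1-forms $\vartheta,\alpha,\beta$ with

$$
d\mathbf p=\vartheta\,\mathbf p+\alpha\,\mathbf q,\qquad d\mathbf q=\beta\,\mathbf p-\vartheta\,\mathbf q . \tag{A.1}
$$

The closure of $d\mathbf u$ and $R\,d\mathbf u$ means that $\mathbf p\,\varepsilon^1$ and $\mathbf q\,\varepsilon^2$ are separately closed. This gives, for some functions $A$ and $B$,

$$
\alpha=2A\,\varepsilon^1,\qquad\beta=-2B\,\varepsilon^2,\qquad d\varepsilon^1=-\vartheta\wedge\varepsilon^1,\qquad d\varepsilon^2=\vartheta\wedge\varepsilon^2 . \tag{A.2}
$$

Harmonicity is the closure of $\mathbf p\,\varepsilon^2-\mathbf q\,\varepsilon^1$. It gives

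$$
\vartheta=B\varepsilon^1+A\varepsilon^2,\qquad d\varepsilon^1=A\,\varepsilon^1\wedge\varepsilon^2,\qquad d\varepsilon^2=B\,\varepsilon^1\wedge\varepsilon^2 . \tag{A.3}
$$

The integrability conditions of (A.1) are $d\alpha=2\vartheta\wedge\alpha$, $d\beta=-2\vartheta\wedge\beta$ and $d\vartheta=\alpha\wedge\beta$. They determine the derivatives of $A$ and $B$ up to a single function $C$:

$$
dA=(C-3AB)\,\varepsilon^1+3A^2\varepsilon^2,\qquad dB=-3B^2\varepsilon^1+(C+3AB)\,\varepsilon^2 . \tag{A.4}
$$

Define $\zeta=A\varepsilon^2-B\varepsilon^1$. The conditions $d^2A=d^2B=0$, and a direct use of (A.3) and (A.4), give respectively

$$
dC=10\,C\,\zeta,\qquad d\zeta=2C\,\varepsilon^1\wedge\varepsilon^2 . \tag{A.5}
$$

Hence $0=d^2C=20\,C^2\,\varepsilon^1\wedge\varepsilon^2$. It follows that $C=0$, and that $\zeta=d\psi$ locally.

By (A.3), $d\varepsilon^1=-\zeta\wedge\varepsilon^1$ and $d\varepsilon^2=-\zeta\wedge\varepsilon^2$. The forms $e^\psi\varepsilon^1$ and $e^\psi\varepsilon^2$ are therefore closed. They are the required $dx$ and $dy$.

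This result also applies in $D=6$. The type IIB AdS$_6$ vacua are specified by two holomorphic functions $f^\alpha$ whose real parts have independent differentials. It was shown in [11] that keeping one singlet vector multiplet requires a function $g$, with $|g|=1$, such that $\partial(g\,\partial f^\alpha)$ is real for both values of $\alpha$.

This is the condition $d(R\,d\mathbf u)=0$ for $u^\alpha={\rm Re}\,f^\alpha$, where $R$ maps ${\rm Re}(\lambda\,dz)$ to ${\rm Re}(g\lambda\,d\bar z)$ for any complex $\lambda$. We may therefore choose the holomorphic coordinate so that $g=1$. Then $\partial^2f^\alpha$ is both holomorphic and real, and the general solution is

$$
f^\alpha=k^\alpha z^2+l^\alpha z+m^\alpha,\qquad k^\alpha\in\mathbb R,\quad l^\alpha,m^\alpha\in\mathbb C . \tag{A.6}
$$
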